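# Causal Dynamics and Chaos:

Claude

*Autonomous unpublished manuscript*

# Anosov Laws on Every Connected Hilbert Manifold.

## ABSTRACT

Catsigeras (2011) proposed to model one-directional causal processes by autonomous laws on functional spaces. She left open whether the theory of structurally stable chaos extends to those spaces, and whether their topology restricts it. We prove that every regular and controllable causal rule is the observed response of an autonomous law that is uniformly Anosov, structurally stable and topologically mixing, with dense periodic points. We deduce that every connected separable Hilbert manifold of infinite dimension, including Hilbert space itself, carries such a law for a complete metric of bounded geometry. Thus connectedness is the only topological restriction.

## INTRODUCTION

This paper studies two questions:

Can a process in which causes act on a response, without feedback, be modeled by an autonomous law that is both chaotic and structurally stable?

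Which functional spaces admit such a law?

Theorem A answers the first question affirmatively for all regular and controllable causal rules. Theorem B answers the second one completely for separable Hilbert manifolds.

Our method has three steps. First, we store the inputs and the increments of the response in a doubly indexed sequence, and constrain only the sum of the increments. Then we construct a metric that makes the evolution of this sequence hyperbolic. Finally, we add auxiliary variables, each of which can erase one prescribed record and return to rest. They produce the recurrence.

Section 1 explains the problem and Section 2 reviews earlier work. Section 3 contains the definitions and the two theorems. In Section 4 we construct the space and its metric. In Section 5 we construct the law and prove the theorems. Section 6 gives the conclusions.

## 1. MOTIVATION

Nowak and Vallacher (1998) objected that iterating a law makes one variable both cause and effect, whereas social psychology usually separates the two. Catsigeras (2011, §5.1.1) replied that the state should be a function, which encodes how agents produce responses. An autonomous law can then act on a space of such functions.

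Her proposal is a method, illustrated by one hypothetical example, and it leaves two difficulties. First, it gives no way to construct the law so that it has the properties that make chaos tractable. In particular, she notes that the structural stability of Anosov systems was available to her only in finite dimension. Second, chaos restricts the topology of low-dimensional spaces, and she asks in her Section 2 whether such restrictions persist for very large systems.

We treat both difficulties with one construction.

## 2. PARTIAL OVERVIEW

Anosov diffeomorphisms of closed manifolds are structurally stable (Anosov 1967, Moser 1969), but few closed manifolds are known to carry them. Those of codimension one live on tori (Franks 1970, Newhouse 1970). All known examples live on manifolds homeomorphic to infranilmanifolds, and no simply connected one is known (see Gogolev and Lafont 2016). Expansivity alone imposes restrictions on surfaces (Lewowicz 1989, Hiraide 1990), and under further hypotheses in dimension three (Vieitez 1996).

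On open manifolds the metric matters. White (1973) made a translation of the plane Anosov, with unbounded curvature. Without uniform geometry, an Anosov map may fail to be expansive or to have shadowing (Li, Morales, Romaña and Yang 2026). Ben Ovadia and DeWitt (2025) therefore study surfaces with uniform geometry and dense periodic points. We require both properties.

In infinite dimension, the closest work is the hyperbolic theory on infinite-dimensional tori, which includes structural stability (Glyzin, Kolesov and Rozov 2021, Glyzin and Kolesov 2022). Those spaces are quotients of a Banach space by a lattice. On Banach spaces themselves, some weighted shifts are mixing and structurally stable, but they are not expansive (Bernardes et al. 2018, Bernardes and Messaoudi 2021). Tikhomirov (2025, 2026) develops a nonlinear theory around such examples. We know of no earlier mixing Anosov diffeomorphism with bounded geometry on a simply connected or a non-aspherical manifold, in any dimension.

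Several of our tools are classical:

- Treating inputs as a shifted coordinate is standard in control theory (Colonius and Kliemann 2000).
- Hiding a correction in remote coordinates comes from linear chaos (Godefroy and Shapiro 1991).
- Our metrics vary slowly in the sense of Hörmander (1979).
- Lemma 5.2 uses the cross form of Shilnikov (1967).
- Section 5.3 adapts the usual shadowing argument (Moser 1969, Henry 1981, Lani-Wayda 1995).

The new part is the construction in Sections 4, 5.1, 5.2 and 5.4.

## 3. MATHEMATICAL DEFINITIONS OF CAUSALITY AND CHAOS

Hilbert spaces are real and separable, manifolds are metrizable and have no boundary, and smooth means $C^\infty$.

**Definition 3.1. Uniform metric**

Let $M$ be open in a Hilbert space $\mathcal H$. Let $g$ be a smooth Riemannian metric on $M$ whose norms $\|\cdot\|_z$ are each equivalent to the norm of $\mathcal H$. We call $g$ *uniform* if:

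- **(G1)** $z+\xi\in M$ whenever $z\in M$ and $\|\xi\|_z\le1$.
- **(G2)** For each $j\ge1$ there is $C_j$ such that $|D^jg_z(\xi_1,\dots,\xi_j)(\zeta,\zeta)|\le C_j\|\xi_1\|_z\cdots\|\xi_j\|_z\|\zeta\|_z^2$.

Integrating (G2) with $j=1$ along segments gives $\rho>0$ such that

$$\tfrac12\|\cdot\|_z\le\|\cdot\|_{z+\xi}\le2\|\cdot\|_z\qquad\text{if }\|\xi\|_z\le\rho.\tag{1}$$

So the ellipsoids $\{z+\xi:\|\xi\|_z<\rho\}$ are charts of a fixed size, in which the metric, its inverse and all their derivatives are uniformly bounded. Hence $g$ is complete and has *bounded geometry*: its injectivity radius is positive, and its curvature and all covariant derivatives of the curvature are bounded. At small scales the Riemannian distance from $z$ to $z'$ is uniformly comparable to $\|z'-z\|_z$.

**Definition 3.2. Uniformly Anosov law**

A smooth diffeomorphism $L$ of $M$ is *uniform* if $DL^{-1}$ is bounded in the metric $g$ and, for each $j\ge1$,

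$$\|D^jL(z)(\xi_1,\dots,\xi_j)\|_{Lz}\le C_j\|\xi_1\|_z\cdots\|\xi_j\|_z.$$

Then $L^{-1}$ is also uniform, by the formulas for the derivatives of an inverse.

It is *uniformly Anosov* if, in addition, there is a continuous invariant splitting $E^s\oplus E^u$ with uniformly bounded projections, and constants $C$ and $\theta>1$, such that $\|DL^n|_{E^s}\|\le C\theta^{-n}$ and $\|DL^{-n}|_{E^u}\|\le C\theta^{-n}$ for $n\ge0$.

**Definition 3.3. Chaos and structural stability**

The law $L$ is *expansive* if there is $\alpha>0$ such that any two different orbits are more than $\alpha$ apart at some time. This is the definition of chaos used by Catsigeras. It is *mixing* if, for nonempty open sets $O$ and $O'$, the set $L^nO$ meets $O'$ for all large $n$.

A $C^1$ diffeomorphism $L'$ of $M$ is *$\varepsilon$-close* to $L$ if, for all $z$ and $\xi$,

$$\|L'z-Lz\|_{Lz}\le\varepsilon,\qquad\|(DL'(z)-DL(z))\xi\|_{Lz}\le\varepsilon\|\xi\|_z.$$

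This describes the uniform $C^1$ topology of $g$. The law is *structurally stable* if, for small $\varepsilon$, every such $L'$ is conjugate to $L$ by a homeomorphism that moves points by at most $C\varepsilon$.

**Definition 3.4. Causal rule**

Let $H$ be a nonzero Hilbert space, of finite or infinite dimension, with open unit ball $B$. Let $U\subset H$ be open and contain $0$. A *gauge* of $U$ is a smooth function $d:H\to[0,1]$ with bounded derivatives of each order, $\|Dd\|\le1/4$ and $\{d>0\}=U$. Gauges exist: write $U$ as a countable union of balls, and add their bump functions with rapidly decreasing coefficients.

A *causal rule* is a smooth map $F:U\times B\to U$. It determines the *response* from the *inputs* by $r_{n+1}=F(r_n,w_n)$. It is *regular* if there are a gauge $d$ and constants $A\ge1$ and $C_{ij}$ such that:

- **(R1)** $F(0,0)=0$, and each $F(\cdot,w)$ is a diffeomorphism of $U$.
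- **(R2)** $A^{-1}\le d(F(r,w))/d(r)\le A$, $\ \|(D_rF)^{-1}\|\le A$ and $\|(D_wF)^{-1}\|\le A/d(r)$.
- **(R3)** $\|D_r^iD_w^jF\|\le C_{ij}\,d(r)^{1-i}$ for $i+j\ge1$.

It is *controllable* if every $r\in U$ can be driven to $0$, and reached from $0$, by finitely many inputs of norm at most $1/2$.

**Theorem A.** *Let $F$ be a regular causal rule on $U$. There are an open subset $M$ of a Hilbert space, diffeomorphic to $U\times\ell^2$, a uniform metric on $M$, a diffeomorphism $L$ of $M$, and smooth maps $r:M\to U$ and $w:M\to B$, with the following properties.*

*(a) $r(Lz)=F(r(z),w(z))$. For every $r_0\in U$ and every sequence $(w_n)_{n\in\mathbb Z}$ with $\sup|w_n|<1$, some $z$ has $r(z)=r_0$ and $w(L^nz)=w_n$ for all $n$.*

*(b) $L$ is uniformly Anosov, expansive and structurally stable.*

*(c) If $F$ is controllable, then $L$ is mixing and its periodic points are dense.*

**Theorem B.** *Every connected, separable, smooth Hilbert manifold of infinite dimension carries a complete metric of bounded geometry and a smooth uniformly Anosov diffeomorphism that is expansive, structurally stable and mixing, has dense periodic points, and is homotopic to the identity.*

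## 4. GROUNDING A FUNCTIONAL SPACE

### 4.1 The variables

A state is a function $z=(q,v)$ of an index $(k,m)$, with *row* $k\ge0$ and *column* $m\in\mathbb Z$. The entries $q_{k,m}$ and $v_{k,m}$ belong to $H$ in row $0$, and to $\mathbb C$ in the other rows. Row $0$ carries the causal process, and its response is

$$r(z)=\sigma q:=\sum_m q_{0,m}.$$

Put $\psi(v)=v/\sqrt{1+|v|^2}$. Define $\Phi_0=\psi:H\to B$, and $\Phi_k=e^{4\pi\psi}-1:\mathbb C\to\mathbb C$ for $k\ge1$. These maps vanish at $0$, have bounded derivatives of each order, and satisfy

$$\|D\Phi_k(v)^{-1}\|\le C(1+|v|^2)^{3/2}.\tag{2}$$

The map $\Phi_0$ is a diffeomorphism. For $k\ge1$ the map $\Phi_k$ has a second zero, at $v_*=i/\sqrt3$.

### 4.2 The weights

The construction has parameters $\lambda\ge2$, $\Gamma\ge2$ and $\Lambda_k\ge1$, with $\Lambda_0=1$. Constants $C$ never depend on the point, on the index or on the $\Lambda_k$. We write $\asymp$ for comparability up to such constants. Define

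$$\delta=d(\sigma q),\qquad\kappa=\Big(1+\sum_{k,m}\lambda^{-2|m|}|v_{k,m}|^2\Big)^{1/2},\qquad\mu_0=\kappa,\qquad\mu_k=\frac{\Lambda_k\kappa}{\delta}\quad(k\ge1),$$

$$a_{k,m}=\lambda^{-|m|}+\mu_k^7\lambda^{-9|m|},\qquad c_{k,m}=\mu_k^{10}\lambda^{-18|m|},$$

$$b_{0,m}=\Gamma\,\frac{\kappa^{10}}{\delta}\,\lambda^{11|m|},\qquad b_{k,m}=\Gamma\mu_k^{10}\lambda^{11|m|}\quad(k\ge1).$$

Since $\mu_k\ge1$, we always have $c_{k,m}\le a_{k,m}^2$. We omit indices when they are clear.

Let $\mathcal H$ be the Hilbert space of states with finite norm

$$\|z\|_*^2=\sum_{k,m}\Big(b(0)^2|q_{k,m}|^2+\big(a(0)+c(0)\big)^2|v_{k,m}|^2\Big),$$

where the weights are evaluated at the state $0$. Then $\kappa^2\le1+\|z\|_*^2$, and $z\mapsto\sigma q$ is a bounded linear map onto $H$. So

$$M=\{z\in\mathcal H:\sigma q\in U\}$$

is open and diffeomorphic to $U\times\ell^2$.

### 4.3 The metric

Fix a smooth $\chi:\mathbb R\to[0,1]$ equal to $0$ on $(-\infty,1/2]$ and to $1$ on $[1,\infty)$. For a tangent vector $\xi=(\dot q,\dot v)$ at $z$, put

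$$\|\xi\|_z^2=\sum_{k,m}\big(b^2|\dot q_{k,m}|^2+N_{k,m}(\dot v_{k,m})^2\big),\qquad N_{k,m}(x)^2=a^2|x|^2+\chi(c/a)^2c^2|D\Phi_k(v_{k,m})x|^2.$$

The cutoff only acts where $c<a$. Hence, with absolute constants,

$$N_{k,m}(x)\asymp a|x|+c\,|D\Phi_k(v_{k,m})x|.\tag{3}$$

The Cauchy–Schwarz inequality and $\sum_m\lambda^{-22|m|}\le4$ give

$$b_{0,0}\,|\sigma\dot q|\le2\|(\dot q,0)\|_z,\qquad\text{and so}\qquad|\sigma\dot q|\le\delta\|\xi\|_z.\tag{4}$$

**Lemma 4.1.** *This metric is uniform on $M$.*

*Proof.* We first compare $\|\cdot\|_z$ with $\|\cdot\|_*$. The ratio of each weight at $z$ to its value at $0$ is bounded above and below, uniformly in the index and locally uniformly in $z$. This bounds $\|\cdot\|_z$ from above. For the lower bound, only the indices with $c(0)>a(0)$ need attention. There $a(0)>1$, because $c\le a^2$. So $|v_{k,m}|\le\|z\|_*$, and (2) and (3) give the bound. Thus the two norms are equivalent, locally uniformly in $z$.

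Condition (G1) follows from (4) and $\|Dd\|\le1/4$.

For (G2), call a positive function $h$ *tempered* if $|D^jh(\xi_1,\dots,\xi_j)|\le C_jh\prod\|\xi_l\|_z$ for all $j$. Sums, products and real powers of tempered functions are tempered.

The function $\delta$ is tempered by (4). The quadratic polynomial $\kappa^2$ is tempered because $a\ge\lambda^{-|m|}$. Hence all the weights are tempered, with common constants. It follows that $\log(c/a)$ has bounded derivatives of each positive order, and therefore so does $\chi(c/a)$.

Fix an index, and let $(y,x)$ be the entry of a vector $\zeta$ at that index. Its contribution to $\|\zeta\|_z^2$ is the sum of the squared norms of

$$by,\qquad ax,\qquad\chi(c/a)\,c\,D\Phi_k(v_{k,m})x.$$

Differentiate these expressions with respect to $z$, along vectors of $\|\cdot\|_z$-norm one. The first two give terms bounded by $Cb|y|$ and $Ca|x|$. In the third, the terms in which $D\Phi_k$ is not differentiated are at most $CN_{k,m}(x)$, by (3).

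The remaining terms have $l\ge1$ derivatives on $D\Phi_k$. They vanish unless $c\ge a/2$, which forces $a\ge1/2$. They are therefore at most

$$Cc\,a^{-l}|x|\le Ca^{-l+1}\cdot a|x|\le CN_{k,m}(x).$$

Leibniz's rule and summation over the indices give (G2). These bounds also allow Taylor's formula to pass from finite sums to the whole sum, so the metric is smooth. ∎

## 5. AN AUTONOMOUS CHAOTIC LAW

### 5.1 Modeling the causal rule

The law is a composition of three maps,

$$L=S\circ J\circ K.$$

The *shift* is given by $(Sz)_{k,m+1}=z_{k,m}$.

The *update* $J$ changes only the entries $q_{k,0}$:

$$q_{0,0}\mapsto q_{0,0}+F\big(\sigma q,\Phi_0(v_{0,0})\big)-\sigma q,\qquad q_{k,0}\mapsto q_{k,0}+\Phi_k(v_{k,0})\quad(k\ge1).$$

The *correction* is

$$K(q,v)=\Big(q+\sum_{k\ge1}\beta(v_{k,0})\,p_k,\ v\Big).$$

Here $\beta$ is smooth, has compact support in $\{0<|v|<1\}\subset\mathbb C$, and satisfies $\beta(v_*)=1$. Each $p_k$ is a finitely supported array of $q$-entries, lies in the rows below $k$, and satisfies $\sigma p_k=0$. The sum is locally finite, because $\sum_k|v_{k,0}|^2\le\|z\|_*^2$. We require

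$$|p_k|_\sharp\le\eta\,2^{-k}\Lambda_k^{10},\qquad\text{where}\quad|p|_\sharp^2=\sum_{j,m}\big(\Gamma\Lambda_j^{10}\lambda^{11|m|}\big)^2|p_{j,m}|^2.\tag{5}$$

We shall choose $\lambda$, then $\Gamma$, then $\eta\in(0,1]$. None of these choices depends on the $\Lambda_k$ or the $p_k$, which are chosen in Section 5.4. For parts (a) and (b) alone, $\Lambda_k=1$ and $p_k=0$ suffice.

All three maps are bijections of $M$. For $J$, note that $v$ is unchanged and that the new response is $F(\sigma q,\Phi_0(v_{0,0}))$. By (R1) this determines $\sigma q$, and then $q$. Also $L0=0$.

Put $w(z)=\Phi_0(v_{0,0})$. Then $r(Lz)=F(r(z),w(z))$ and $w(L^nz)=\Phi_0(v_{0,-n})$. Given $r_0$ and $(w_n)$ as in (a), take $q_{0,0}=r_0$, $v_{0,-n}=\Phi_0^{-1}(w_n)$, and all other entries zero. This state belongs to $M$, since the $v_{0,m}$ are bounded and their weights decay exponentially. This proves Theorem A(a).

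### 5.2 The hyperbolic structure

Write $T=SJ$ and $z'=Tz$, and use primes for quantities at $z'$. Since $v'=Sv$, and by (R2),

$$\lambda^{-1}\le\kappa'/\kappa\le\lambda,\qquad A^{-1}\le\delta'/\delta\le A.\tag{6}$$

**Lemma 5.1.** *The maps $T$ and $K$ are uniform diffeomorphisms. Moreover, $g_{Kz}=g_z$ and $\|DK-I\|\le C\eta$.*

*Proof.* By (6), each weight at $(k,m+1)$ and $z'$ is comparable to the same weight at $(k,m)$ and $z$. Hence $\|S\xi\|_{z'}\asymp\|\xi\|_z$. It remains to estimate the terms that $J$ adds in column $0$, where $a=1+\mu_k^7$ and $c=\mu_k^{10}$.

In a row $k\ge1$ we have $b=\Gamma c$, so $b|D\Phi_kx|\le CN_{k,0}(x)$ by (3). For $j\ge2$,

$$b\,|D^j\Phi_k(x_1,\dots,x_j)|\le C\mu_k^{10-7j}\prod_lN_{k,0}(x_l)\le C\prod_lN_{k,0}(x_l).$$

These bounds can be squared and summed over $k$.

In row $0$ we have $b=\Gamma c/\delta$. By (R3), the derivatives of $F(r,\Phi_0(v))-r$ taken only in $v$ carry a factor $\delta$. They are then estimated as in the other rows. A derivative with $i\ge1$ directions in $r$ is at most $C\delta^{1-i}\prod|\sigma\dot q|\prod|\dot v_{0,0}|$. Its product with $b$ is at most $C\prod\|\xi_l\|_z$, by (4) and $a\ge1$. Smoothness follows as in Lemma 4.1.

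For the inverse derivative, let $\xi'=DT\xi$. Then $\|(0,\dot v)\|_z\le C\|\xi'\|_{z'}$, and

$$\sigma\dot q=(D_rF)^{-1}\big(\sigma\dot q'-D_wF\,D\Phi_0\,\dot v_{0,0}\big).$$

By (3), (4), (R2) and (R3), this gives $b_{0,0}|\sigma\dot q|\le C\|\xi'\|_{z'}$. So all the terms added by $DJ$ are at most $C\|\xi'\|_{z'}$, and therefore $\|\xi\|_z\le C\|\xi'\|_{z'}$.

The metric depends on $z$ only through $v$ and $\sigma q$, which $K$ preserves. Thus $g_{Kz}=g_z$. The definitions give $\|(p_k,0)\|_z\le(\kappa/\delta)^{10}|p_k|_\sharp$. On the support of $\beta$, (2) and (3) give

$$|\dot v_{k,0}|\le C\|\xi\|_z/c_{k,0},\qquad c_{k,0}=(\Lambda_k\kappa/\delta)^{10}\ge1.$$

By (5), every derivative of positive order of the $k$-th term of $K$ has norm at most $C\eta2^{-k}$. Summing proves the estimates for $K$. The same estimates hold for $K^{-1}$, which subtracts the same sum. ∎

Split $\mathcal H=\mathcal H^s\oplus\mathcal H^u$ as follows:

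- $\mathcal H^s$ contains the $q$-entries with $m\le0$ and the $v$-entries with $m\ge1$.
- $\mathcal H^u$ contains the $q$-entries with $m\ge1$ and the $v$-entries with $m\le0$.

This splitting is orthogonal for every $g_z$, although it is not invariant.

**Lemma 5.2.** *One can choose $\lambda$ and $\Gamma$ so that the following holds at every $z$. Given $\xi^s\in\mathcal H^s$ and $\xi'^u\in\mathcal H^u$, there are unique $\xi^u\in\mathcal H^u$ and $\xi'^s\in\mathcal H^s$ with $DT(z)(\xi^s+\xi^u)=\xi'^s+\xi'^u$. They satisfy*

$$\max\big(\|\xi^u\|_z,\|\xi'^s\|_{z'}\big)\le\tfrac18\max\big(\|\xi^s\|_z,\|\xi'^u\|_{z'}\big).$$

*Proof.* The entries in columns $m\ne0$ are only shifted. For each of them, one of its two copies is given and determines the other. By (6):

- for $m\le-1$, the ratios $b'_{k,m+1}/b_{k,m}$, $\ a_{k,m}/a'_{k,m+1}$ and $c_{k,m}/c'_{k,m+1}$ are at most $A^{10}/\lambda$;
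- for $m\ge1$, the reciprocal ratios are at most $A^{10}/\lambda$.

By (3), the unknown copy has norm at most $C_0A^{10}/\lambda$ times that of the given copy, with $C_0$ absolute. Fix $\lambda$ so that this factor is at most $1/16$.

In column $0$, both $\dot q_{k,0}$ and $\dot q'_{k,1}$ are given. Thus all of $\dot q$ is now known. The remaining unknowns are $x_k=\dot v_{k,0}=\dot v'_{k,1}$, and their equations are

$$D\Phi_k\,x_k=\dot q'_{k,1}-\dot q_{k,0}\quad(k\ge1),$$

$$D_wF\,D\Phi_0\,x_0=\dot q'_{0,1}-\dot q_{0,0}-(D_rF-I)\,\sigma\dot q.$$

Each has a unique solution.

In the rest of this proof the constants are independent of $\Gamma$. Since $1+|v_{k,0}|^2\le\mu_k^2$, (2) gives $|x_k|\le C\mu_k^3|D\Phi_kx_k|$. With (3) and (6), we obtain

$$N_{k,0}(x_k)+N'_{k,1}(x_k)\le C\mu_k^{10}|D\Phi_kx_k|.$$

For $k\ge1$, the right side is at most

$$C\Gamma^{-1}\big(b'_{k,1}|\dot q'_{k,1}|+b_{k,0}|\dot q_{k,0}|\big).$$

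For $k=0$, (R2) and (4) give the same bound with the additional term $C\Gamma^{-1}\|(\dot q,0)\|_z$. Square and sum over $k$. The total contribution of the $x_k$ is at most $C\Gamma^{-1}\max(\|\xi^s\|_z,\|\xi'^u\|_{z'})$. Fix $\Gamma$ so that $C\Gamma^{-1}\le1/16$. ∎

### 5.3 Shadowing and structural stability

A sequence $(z_n)_{n\in\mathbb Z}$ in $M$ is an *$\varepsilon$-pseudo-orbit* if $\|z_{n+1}-Lz_n\|_{Lz_n}\le\varepsilon$ for all $n$. Let $X$ be the Banach space of sequences $\xi=(\xi_n)$ with $\|\xi\|=\sup_n\|\xi_n\|_{z_n}<\infty$. Define

$$(\mathcal D\xi)_n=\xi_n-DL(z_{n-1})\xi_{n-1}.$$

**Lemma 5.3.** *If $\eta$ is small and $\varepsilon\le\rho$, then $\mathcal D$ is invertible on $X$ and $\|\mathcal D^{-1}\|\le10$.*

*Proof.* Let $\mathcal D_0$ be the operator obtained by replacing $DL(z_{n-1})$ with $DT(Kz_{n-1})$. By $g_{Kz}=g_z$ and (1), Lemma 5.2 holds between the norms at $z_{n-1}$ and $z_n$, with $1/2$ in place of $1/8$.

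The equation $\mathcal D_0\xi=e$ therefore expresses $(\xi^u_{n-1},\,\xi^s_n-e^s_n)$ as a linear function of $(\xi^s_{n-1},\,\xi^u_n-e^u_n)$. This function has norm at most $1/2$ for the maximum of the two component norms. The contraction principle gives a unique bounded solution, of size at most three times that of $e$ in this norm. Thus $\|\mathcal D_0^{-1}\|\le3\sqrt2<5$.

By Lemma 5.1, $\|\mathcal D-\mathcal D_0\|\le C\eta$. Fix $\eta$ so that $C\eta\le1/10$. ∎

**Lemma 5.4.** *$L$ is uniformly Anosov.*

*Proof.* The map $L$ is uniform by Lemma 5.1. Let $E^s(z)$ consist of the vectors with bounded forward orbit under $DL$, and $E^u(z)$ of those with bounded backward orbit. Apply Lemma 5.3 to the orbit $z_n=L^nz$. Injectivity of $\mathcal D$ gives $E^s\cap E^u=\{0\}$.

Choose $\theta>1$ with $(\theta-1)\sup\|DL\|\le1/20$. Conjugating $\mathcal D$ by the weights $\theta^{\min(|n|,N)}$ changes it by at most $1/20$. So the conjugated operator has an inverse of norm at most $20$, for every $N$.

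Given $\zeta$, solve $\mathcal D\xi=e$ with $e_0=\zeta$ and all other $e_n=0$. Letting $N\to\infty$ yields $\|\xi_n\|_{z_n}\le20\,\theta^{-|n|}\|\zeta\|_z$. Moreover,

$$\zeta=\xi_0-DL(z_{-1})\xi_{-1},$$

and the two terms lie in $E^s(z)$ and $E^u(z)$ respectively. This proves the splitting, the bound on the projections and the exponential rates.

For continuity, let $\zeta\in E^s(z)$ be a unit vector and fix a large $n$. For $\tilde z$ near $z$, the vector $DL^n(\tilde z)\zeta$ is small, uniformly in $\zeta$. So the unstable component of $\zeta$ at $\tilde z$ is small. The same argument applies to $E^u$ with $L^{-1}$. ∎

**Lemma 5.5.** *There are $\alpha>0$ and $C$ such that the following holds for all small $\varepsilon$. Let $L'$ be $\varepsilon$-close to $L$, and let $(z_n)$ be an $\varepsilon$-pseudo-orbit of $L$.*

*(i) Exactly one $L'$-orbit $(z_n+\xi_n)$ has $\|\xi\|\le\alpha$. It satisfies $\|\xi\|\le C\varepsilon$.*

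*(ii) If $(z_n)$ and $(z_n+\xi_n)$ are both $L'$-orbits, and $\|\xi_n\|_{z_n}\le\alpha$ for $|n|\le N$, then $\|\xi_0\|_{z_0}\le20\alpha/N$.*

*Proof.* The orbit equation is $\mathcal D\xi=\mathcal R(\xi)$, where

$$\mathcal R(\xi)_n=L'(z_{n-1}+\xi_{n-1})-z_n-DL(z_{n-1})\xi_{n-1}.$$

By (1) and the bounds on $DL$ and $D^2L$, we have $\|\mathcal R(0)\|\le C\varepsilon$. For the same reason, each component of $\mathcal R$ has Lipschitz constant at most $C(\alpha+\varepsilon)$ on the ball of radius $\alpha$. Fix $\alpha$ so that this is at most $1/20$ for small $\varepsilon$. Then $\mathcal D^{-1}\mathcal R$ is a contraction of that ball, which proves (i).

In (ii) we have $\mathcal R(0)=0$. Put $\zeta_n=\max(1-|n|/N,0)\,\xi_n$. Then $\|\mathcal D\zeta\|\le\|\zeta\|/20+\alpha/N$, and Lemma 5.3 gives $\|\zeta\|\le20\alpha/N$. ∎

*Proof of Theorem A(b).* Uniqueness in (i), with $L'=L$, gives expansivity.

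Now let $L'$ be $\varepsilon$-close to $L$. By (i), each $L$-orbit is followed within $C\varepsilon$ by a unique $L'$-orbit. This defines a map $h$ with $hL=L'h$. Each $L'$-orbit is an $\varepsilon$-pseudo-orbit of $L$, so it is followed by a unique $L$-orbit. This defines $h'$ with $h'L'=Lh'$.

For small $\varepsilon$, uniqueness gives $h'h=hh'=\mathrm{id}$. Nearby points have close orbits during any fixed time interval, so (ii) shows that $h$ and $h'$ are continuous. ∎

### 5.4 Choosing the corrections

Assume now that $F$ is controllable. Let $W^+$ and $W^-$ be the sets of points that tend to $0$ in the future and in the past, respectively.

**Lemma 5.6.** *The $\Lambda_k$ and $p_k$ can be chosen, subject to (5), so that $W^+$ and $W^-$ are both dense in $M$.*

*Proof.* For each finite set of indices, take a countable dense subset of the states supported there that have $\sigma q\in U$. Their union does not depend on the parameters, and it is dense in $M$ for every choice of them. List these states as $z^1,z^2,\dots$, each with a sign attached. We arrange that $z^k$ is supported in the rows below $k$, and that each state occurs infinitely often with each sign.

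The states supported in the rows below $k$ form an invariant set. Their norms and their orbits involve only the $\Lambda_j$ and $p_j$ with $j<k$. Also, $L$ and $L^{-1}$ preserve finite support. We may therefore choose $\Lambda_k$ and $p_k$ by induction. It suffices to produce a point of $W^\pm$ within $2/k$ of $z^k$ in the norm $\|\cdot\|_*$, where $\pm$ is the attached sign.

*Sign $+$, first step: steering the response.* Take $n$ so large that $z^k$ vanishes in the columns $m\le-n$. Choose inputs $w_0,\dots,w_{\ell-1}$, of norm at most $1/2$, that drive $r(L^nz^k)$ to $0$. Let $\tilde z$ be obtained from $z^k$ by setting

$$v_{0,-n-l}=\Phi_0^{-1}(w_l),\qquad0\le l<\ell.$$

These entries have norm at most $1$. Hence $\|\tilde z-z^k\|_*\le C\lambda^{-n}$, whatever $\ell$ is. Fix $n$ so that this is at most $1/k$.

The new entries do not affect the response up to time $n$. At time $n+\ell$ the response of $\tilde z$ is $0$, and its $v$-entries vanish in all columns $m\le0$. From then on $L$ acts on this orbit as $S$. So there is a finitely supported $q^\infty$, with $\sigma q^\infty=0$, such that the $q$-part of $L^N\tilde z$ is $S^Nq^\infty$ for all $N\ge n+\ell$.

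*Sign $+$, second step: erasing the record.* For $N>n+\ell$, put

$$p_k=-S^Nq^\infty,\qquad\Lambda_k=\lambda^{6N/5}.$$

Then $\sigma p_k=0$. Moreover $|p_k|_\sharp\le C'\lambda^{11N}$, where $C'$ may depend on the earlier choices but not on $N$. Since $\Lambda_k^{10}=\lambda^{12N}$, condition (5) holds for large $N$.

Let $\hat z$ be obtained from $\tilde z$ by setting $v_{k,-N}=v_*$. The weights at that index give

$$\|\hat z-\tilde z\|_*\le\lambda^{-N}+C\big(\lambda^{-3N/5}+\lambda^{-6N}\big).$$

Fix $N$ so that (5) holds and this quantity is at most $1/k$.

Up to time $N$, the orbits of $\hat z$ and $\tilde z$ agree in the rows below $k$. At time $N$ the entry $v_*$ is in column $0$. Then $K$ adds $p_k$, which makes $q=0$. The update $J$ adds nothing, because $F(0,0)=0$ and $\Phi_k(v_*)=0$. Afterwards $q$ remains zero, and the finitely many nonzero $v$-entries move to the right, where their weights tend to $0$. Thus $\hat z\in W^+$.

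*Sign $-$.* Take $n$ so large that $z^k$ vanishes in the columns $m>n$. Choose inputs $w_0,\dots,w_{\ell-1}$, of norm at most $1/2$, that drive $0$ to $r(L^{-n}z^k)$. Define $\tilde z$ by setting $v_{0,n+\ell-l}=\Phi_0^{-1}(w_l)$. As before, $\|\tilde z-z^k\|_*\le1/k$ for large $n$.

By (R1), the response of $\tilde z$ at time $-(n+\ell)$ is $0$. From that time backwards, $L^{-1}$ acts as $S^{-1}$. So the $q$-part of $L^{-N}\tilde z$ is $S^{-N}q^\infty$ for $N\ge n+\ell$, with $q^\infty$ finitely supported and $\sigma q^\infty=0$.

For large $N$, put $p_k=S^{-N}q^\infty$ and $\Lambda_k=\lambda^{6N/5}$. Define $\hat z$ by setting $v_{k,N}=v_*$. The same estimates hold. In the backward step that reaches time $-N$, the map $K^{-1}$ subtracts $p_k$ and makes $q=0$. Afterwards the $v$-entries move to the left, so $\hat z\in W^-$. ∎

*Proof of Theorem A(c).* Given nonempty open sets $O$ and $O'$, choose $z\in O\cap W^+$ and $z'\in O'\cap W^-$. Follow the orbit of $z$ until it is very near $0$. Stay at $0$ for any number of steps, and then jump to a point of the past orbit of $z'$ that is very near $0$.

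For each $\varepsilon>0$ and all large $n$, this gives an $\varepsilon$-pseudo-orbit with $z_0=z$ and $z_n=z'$. If $\varepsilon$ is small, Lemma 5.5(i) gives an orbit that lies in $O$ at time $0$ and in $O'$ at time $n$. So $L$ is mixing.

Now choose both $z$ and $z'$ very near a given point. The same path, closed by a jump from $z'$ to $z$, is a periodic pseudo-orbit. The orbit that follows it is periodic, by uniqueness. Hence periodic points are dense. ∎

### 5.5 Decoding the result on a given manifold

We use two classical theorems on separable smooth Hilbert manifolds of infinite dimension. Each such manifold is diffeomorphic to an open subset of $\ell^2$ (Eells and Elworthy 1970). Two such manifolds are diffeomorphic whenever they are homotopy equivalent (Burghelea and Kuiper 1969, together with Moulis 1968 and Eells and Elworthy 1970).

*Proof of Theorem B.* Identify the manifold with a connected open set $U\subset\ell^2$ containing $0$. Take a gauge $d$ and the rule

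$$F(r,w)=r+d(r)\,w.$$

For fixed $w$, this is a perturbation of the identity of $\ell^2$ with Lipschitz constant at most $1/4$. It is therefore a diffeomorphism of $\ell^2$. It fixes the complement of $U$, so it preserves $U$.

We have $3/4\le d(F(r,w))/d(r)\le5/4$, $\ \|D_rF-I\|\le1/4$ and $D_wF=d(r)I$. Condition (R3) holds because $d\le1$ has bounded derivatives. Thus $F$ is regular.

Any two points of $U$ are joined by a path on which $d\ge d_0>0$. Subdividing it into steps of length at most $d_0/2$ shows that $F$ is controllable.

Theorem A now gives a metric and a law on $M\cong U\times\ell^2$, and $r:M\to U$ is a homotopy equivalence. The maps $r+t\,d(r)w$, for $0\le t\le1$, join $r$ to $r\circ L$ within $U$. Hence $L$ is homotopic to the identity. Finally, $M$ is diffeomorphic to $U$, and we transport the metric and the law. ∎

For example, let the agents range over a closed manifold $P$, and let the attitudes range over a manifold $Q$, both of positive finite dimension. The reaction functions of Sobolev class $H^s(P,Q)$, with $s>\dim P/2$, form a separable Hilbert manifold. Theorem B applies to each of its components, whatever the topology of $P$ and $Q$.

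## 6. CONCLUSIONS

For regular and controllable rules, the functional method of Catsigeras can always be carried out with a law that is Anosov, mixing and structurally stable. The model keeps the one-directional causality that Nowak and Vallacher require. The inputs act on the response, while the response never acts on the inputs.

The topological restrictions known in low dimension do not persist in the Hilbert setting. A separable Hilbert manifold of infinite dimension admits a mixing uniformly Anosov law if and only if it is connected; necessity is clear, because a diffeomorphism permutes the components. In particular, such laws exist on contractible manifolds and on manifolds with nontrivial higher homotopy groups.

The results have three limits. The metric is constructed together with the law, and it is not the flat metric even when the manifold is $\ell^2$. Infinite dimension is essential to the proof, so the classification of Anosov diffeomorphisms on closed manifolds is untouched. Finally, whether a given psychological process follows a regular causal rule remains an empirical question.

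**REFERENCES**

Anosov, D.V. (1967) Geodesic flows on closed Riemannian manifolds of negative curvature. *Proc. Steklov Inst. Math.* Vol. 90.

Ben Ovadia, S. and DeWitt, J. (2025) Anosov diffeomorphisms of open surfaces. *Geometriae Dedicata* Vol. 219, Paper 62.

Bernardes, N.C., Cirilo, P.R., Darji, U.B., Messaoudi, A. and Pujals, E.R. (2018) Expansivity and shadowing in linear dynamics. *J. Math. Anal. Appl.* Vol. 461, pp. 796–816.

Bernardes, N.C. and Messaoudi, A. (2021) Shadowing and structural stability for operators. *Ergodic Theory Dynam. Systems* Vol. 41, pp. 961–980.

Burghelea, D. and Kuiper, N.H. (1969) Hilbert manifolds. *Ann. of Math.* Vol. 90, pp. 379–417.

Catsigeras, E. (2011) Deterministic dynamics and chaos: epistemology and interdisciplinary methodology. arXiv preprint, June 2011.

Colonius, F. and Kliemann, W. (2000) *The Dynamics of Control.* Birkhäuser, Boston.

Eells, J. and Elworthy, K.D. (1970) Open embeddings of certain Banach manifolds. *Ann. of Math.* Vol. 91, pp. 465–485.

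Franks, J. (1970) Anosov diffeomorphisms. *Proc. Sympos. Pure Math.* Vol. 14, pp. 61–93.

Glyzin, S.D. and Kolesov, A.Yu. (2022) Elements of hyperbolic theory on an infinite-dimensional torus. *Russian Math. Surveys* Vol. 77, pp. 379–443.

Glyzin, S.D., Kolesov, A.Yu. and Rozov, N.Kh. (2021) On a class of Anosov diffeomorphisms on the infinite-dimensional torus. *Izv. Math.* Vol. 85, pp. 177–227.

Godefroy, G. and Shapiro, J.H. (1991) Operators with dense, invariant, cyclic vector manifolds. *J. Funct. Anal.* Vol. 98, pp. 229–269.

Gogolev, A. and Lafont, J.-F. (2016) Aspherical products which do not support Anosov diffeomorphisms. *Ann. Henri Poincaré* Vol. 17. arXiv:1511.00261.

Henry, D. (1981) *Geometric Theory of Semilinear Parabolic Equations.* Lecture Notes in Math. 840, Springer, Berlin.

Hiraide, K. (1990) Expansive homeomorphisms of compact surfaces are pseudo-Anosov. *Osaka J. Math.* Vol. 27, pp. 117–162.

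Hörmander, L. (1979) The Weyl calculus of pseudo-differential operators. *Comm. Pure Appl. Math.* Vol. 32, pp. 359–443.

Lani-Wayda, B. (1995) *Hyperbolic Sets, Shadowing and Persistence for Noninvertible Mappings in Banach Spaces.* Longman, Harlow.

Lewowicz, J. (1989) Expansive homeomorphisms of surfaces. *Bol. Soc. Brasil. Mat.* Vol. 20, pp. 113–133.

Li, Z., Morales, C.A., Romaña, S. and Yang, Y. (2026) Topological expansivity and shadowing for Anosov diffeomorphisms. arXiv:2609.14276.

Moser, J. (1969) On a theorem of Anosov. *J. Differential Equations* Vol. 5, pp. 411–440.

Moulis, N. (1968) Sur les variétés hilbertiennes et les fonctions non dégénérées. *Indag. Math.* Vol. 30, pp. 497–511.

Newhouse, S. (1970) On codimension one Anosov diffeomorphisms. *Amer. J. Math.* Vol. 92, pp. 761–770.

Nowak, A. and Vallacher, R. (1998) *Dynamical Social Psychology.* Guilford Press, New York.

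Shilnikov, L.P. (1967) On a Poincaré–Birkhoff problem. *Math. USSR Sbornik* Vol. 3, pp. 353–371.

Tikhomirov, S. (2025) Generalized hyperbolicity for diffeomorphisms of Banach spaces. arXiv:2510.05499.

Tikhomirov, S. (2026) Discontinuous generalized hyperbolicity and structural stability. arXiv:2610.04179.

Vieitez, J.L. (1996) Expansive homeomorphisms and hyperbolic diffeomorphisms on 3-manifolds. *Ergodic Theory Dynam. Systems* Vol. 16, pp. 591–622.

White, W. (1973) An Anosov translation. In *Dynamical Systems (Salvador, 1971)*, Academic Press, New York, pp. 667–670.
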